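\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,float,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Bern}{\operatorname{Bern}}

\begin{document}
\title{On the Collapse of Communication Complexity under Almost Quantum Correlations}
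\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when almost quantum correlations make communication complexity trivial. They are known not to do so for two parties. We show that they do for three or more. Copies of one explicit four-party almost quantum box compute every Boolean function in the number-on-the-forehead model with three bits of communication and no error. For three parties, every function can be computed with two bits and success probability above $0.644$. For an arbitrary assignment of inputs to parties, almost quantum correlations cause a collapse exactly when every two inputs are seen by a common party, whereas entanglement does so only when one party sees all inputs. No finite level of the Navascu\'es--Pironio--Ac\'in hierarchy avoids the collapse: level $k$ becomes trivial at $\log k+O(\log\log k)$ parties.

We also characterize the two-party case. At every fixed level, the bounded-error complexity of any partial Boolean function equals the logarithm of its approximate $\gamma_2$ norm up to constants, and a single message suffices. For small positive error, the one-way complexity of the $n$-bit index function at level $k$ is $2k\log n+O(1)$.
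\end{abstract}

\section{Introduction}

Information inequalities limit what separated parties can achieve with a shared resource. The hypercontractivity ribbon and the $\Phi$-ribbons, for example, constrain the wirings of nonlocal boxes \cite{BG15,WG25isit}. Wang and Gohari \cite{WG25} examine which parts of Shannon's calculus remain valid when the underlying divergence is changed. Here we change the shared correlations instead, and ask whether the most basic limit remains valid: that some functions need more communication as their inputs grow.

This requirement is called \emph{nontrivial communication complexity}. Quantum correlations satisfy it \cite{CDNT}. The Popescu--Rohrlich (PR) box \cite{PR} does not, since copies of it compute every two-party Boolean function with one bit \cite{vanDam}. The requirement was therefore proposed as an explanation of the limits of quantum nonlocality \cite{vanDam,BBLMTU}.

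The main obstacle to this proposal is the set of \emph{almost quantum} correlations of Navascu\'es, Guryanova, Hoban, and Ac\'in \cite{NGHA}. It is defined for any number of parties, is closed under wirings, and strictly contains the quantum set. They proved that its two-party communication complexity is nontrivial. Recently, Das Bhowmik and Banik \cite{DB} showed that this set violates information causality \cite{IC}, and Chaturvedi and Paw{\l}owski \cite{CP} showed the same for every finite level of the Navascu\'es--Pironio--Ac\'in (NPA) hierarchy \cite{NPA}. Information causality is a stronger requirement \cite{MJG}, so these results do not give a collapse.

Bipartite principles cannot describe all multipartite quantum correlations \cite{GWAN}, which suggests testing the principle with more parties. In the \emph{number-on-the-forehead} (NOF) model \cite{CFL}, there are $p$ inputs $x_1,\dots,x_p$, and party $i$ sees all of them except $x_i$. The case $p=2$ is the usual two-party model. When the inputs are bits, the analogue of the PR box produces answers $a_i\in\{\pm1\}$ with
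\begin{align}\label{eq:PRp}
    a_1a_2\cdots a_p=(-1)^{x_1x_2\cdots x_p}.
\end{align}
We show that \eqref{eq:PRp} can be satisfied with certainty by an almost quantum box once $p\geq4$.

Write $\cQ_k$ for the $k$-th level of the hierarchy, in the form given in Definition~\ref{def:Qk}, so that $\cQ_1$ is the almost quantum set. We prove three groups of results.
\begin{enumerate}[\rm (i)]
\item \emph{Collapse at every level.}
If $k\leq 2^{p-2}/p$, copies of a single box in $\cQ_k$ compute every $p$-party NOF function with $p-1$ bits and no error (Theorem~\ref{thm:PR}). If $k\geq2^{p-2}$, the generalized inner product needs linearly many bits (Theorem~\ref{thm:GIP}). Thus nontrivial multiparty communication complexity holds for quantum correlations and fails at every finite level.

\item \emph{A dichotomy for almost quantum correlations.}
Let each party see an arbitrary subset of the inputs. Then $\cQ_1$ makes communication complexity trivial if and only if every two inputs are seen by a common party (Theorem~\ref{thm:dichotomy}). Hence the two-party lower bound of \cite{NGHA} is the only obstruction, and the collapse already occurs for three parties.

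\item \emph{The two-party complexity.}
Let $\gamma$ be the approximate $\gamma_2$ norm of a partial Boolean function. Every $\cQ_k$-assisted protocol needs $2\log\gamma$ bits, and one message of about $4k\log\gamma$ bits suffices (Theorem~\ref{thm:gamma}). The constant $4k$ is optimal. This yields the exact range of powers $\Phi(t)=t^q$ for which a $\Phi$-entropic form of information causality is violated without bound by reliable protocols.
\end{enumerate}

The proof of (i) applies the method of Grigoriev \cite{Grigoriev} and Schoenebeck \cite{Schoenebeck} for parity equations. Related lower bounds are known for the NPA hierarchy on XOR games \cite{WHKN} and for equations arising from simplicial complexes \cite{DFHT}. The converse in (i) is the argument of Babai, Nisan, and Szegedy \cite{BNS}, with attention to the lengths of the operator products; see \cite{BBBLL} for its use with entangled players. The lower bound in (iii) is the method of Linial and Shraibman \cite{LS}; see also \cite{DKLR}. To our knowledge, the collapse, the dichotomy, and the general upper bound in (iii) are new. Part (iii) also implies a violation of information causality, a fact that is due to \cite{DB,CP}.

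\subsection{Organization}

Section~\ref{sec:boxes} defines the boxes and the protocols. Section~\ref{sec:multi} treats three or more parties, and Section~\ref{sec:two} treats two parties. Section~\ref{sec:future} lists what remains open. The longer proofs are in the appendices.

\subsection{Notations}

All alphabets are finite, $[n]\defeq\{1,\dots,n\}$, and $\log$ has base $2$. For a tuple $x$ and an index set $V$, we write $x_V$ for the restriction to $V$, and $x_{-i}$ for the tuple without $x_i$. The symmetric difference of sets $u$ and $v$ is written $u+v$. The indicator of a statement is $\1[\cdot]$, and $t_+\defeq\max\{t,0\}$. For a signed measure $\pi$, the integral of $g$ is $\pi(g)$. A contraction is an operator of norm at most one.

\section{Boxes and protocols}\label{sec:boxes}

\subsection{Almost quantum and pseudo-local boxes}

A $p$-party \emph{box} is a conditional distribution $P(a_1,\dots,a_p|\xi_1,\dots,\xi_p)$. We call the pair $(i,\xi_i)$ a \emph{question} of party $i$, and $a_i$ its \emph{answer}.

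\begin{definition}\label{def:Qk}
Let $k\geq1$. A box belongs to $\cQ_k$ if there are a unit vector $\psi$ in a Hilbert space and a projective measurement $(E^i_{a|\xi})_a$ for each question $(i,\xi)$ such that
\[
    P(a_1,\dots,a_p|\xi_1,\dots,\xi_p)=\langle\psi,E^1_{a_1|\xi_1}\cdots E^p_{a_p|\xi_p}\psi\rangle
\]
and
\begin{align}\label{eq:commute}
    U_1\cdots U_p\psi=U_{\sigma(1)}\cdots U_{\sigma(p)}\psi
\end{align}
for every permutation $\sigma$, whenever each $U_i$ is a product of at most $k$ projectors of party $i$.
\end{definition}

For $k=1$ this is the definition of the almost quantum set \cite[Definition 1]{NGHA}. A box is \emph{quantum} if the parties' projectors can be chosen to act on separate tensor factors. Such boxes belong to every $\cQ_k$. By linearity, \eqref{eq:commute} extends to linear combinations of products of at most $k$ projectors.

Our boxes belong to a smaller set, the sum-of-squares relaxation of the local polytope. An \emph{assignment} gives one answer to every question of every party. Let $\cV_k$ be the span of the real functions of an assignment that depend on at most $k$ questions of each party.

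\begin{definition}\label{def:Lk}
A box is \emph{pseudo-local at level $k$}, written $P\in\cL_k$, if its entries are the marginals of a signed measure $\pi$ on assignments with $\pi(1)=1$ and $\pi(g^2)\geq0$ for all $g\in\cV_k$.
\end{definition}

The moments of $\pi$ are in particular a certificate for level $k$ of the hierarchy as originally formulated in \cite{NPA}. Call a set of questions a \emph{$k$-word} if it contains at most $k$ questions of each party.

\begin{proposition}\label{prop:basic}
The following hold.
\begin{enumerate}[\rm (i)]
\item The marginals of any $\pi$ as in Definition~\ref{def:Lk} form a box, and $\cL_k\subseteq\cQ_k$.
\item Let $L$ be a real function on sets of questions with $L(\emptyset)=1$. Suppose that the matrix $[L(u+v)]$, indexed by $k$-words, is positive semidefinite. Then there is a box in $\cL_k$ with answers $\pm1$ such that
\[
    \E[a_1\cdots a_p|\xi_1,\dots,\xi_p]=L\big(\{(i,\xi_i):i\in[p]\}\big).
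\]
\end{enumerate}
\end{proposition}

This is standard; a proof is included in Appendix~\ref{app:basic}.

\subsection{Assisted protocols}

There are $p\geq2$ parties and $m$ inputs $x=(x_1,\dots,x_m)\in\cX^m$. An \emph{input pattern} is a list of sets $V_1,\dots,V_p$ with union $[m]$, and party $i$ sees $x_{V_i}$. The NOF pattern has $m=p$ and $V_i=[p]\setminus\{i\}$.

In a \emph{$\cQ_k$-assisted protocol}, the parties share finitely many independent boxes from $\cQ_k$. This includes shared and private randomness. Each party may query its end of each box once, at any time, with a question depending on everything it has seen. The parties write $c$ bits on a public board in a fixed speaking order, and party $p$ then outputs a value in $\{\pm1\}$. The error is measured on the worst input. The communication complexity of a pattern is \emph{trivial} if there are $c$ and $\epsilon<1/2$ such that every $f:\cX^m\to\{\pm1\}$, for every $\cX$, has a $c$-bit protocol with error at most $\epsilon$.

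\begin{lemma}\label{lem:operator}
For each $\cQ_k$-assisted protocol, the probability of transcript $w\in\{0,1\}^c$ and output $o$ can be written as
\[
    \Pr[w,o|x]=\langle\psi,\Pi^1_w\cdots\Pi^{p-1}_w\Pi^p_{w,o}\psi\rangle,
\]
where the $\Pi^i$ are projectors that depend on $x$ only through $x_{V_i}$ and satisfy \eqref{eq:commute}. When $x$ and the bits written by the other parties are fixed, the projectors of party $i$ form a projective measurement. If the boxes are quantum, projectors of different parties commute.
\end{lemma}

\begin{proof}
Take the tensor product of the representations of the boxes. We may assume that each party eventually queries every box. Fix $x_{V_i}$ and the bits written by the other parties. The strategy of party $i$ is then a decision tree. Assign to each leaf the tensor product of the projectors along its path. These operators sum to the identity, and two of them are orthogonal because their paths separate at different answers to the same question. Let $\Pi^i_w$ be the sum over the leaves at which party $i$ writes the bits prescribed by $w$. For $i=p$, split this sum according to the output.

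Since the boxes are independent and no-signaling, $\Pr[w,o|x]$ is the sum, over the tuples of such leaves, of the product of the box probabilities. This is the stated formula. A product of at most $k$ new projectors is a sum of tensor products of products of at most $k$ old projectors. Hence \eqref{eq:commute} holds factor by factor.
\end{proof}

\section{Collapse for three or more parties}\label{sec:multi}

\subsection{The $p$-party PR box}

\begin{theorem}\label{thm:PR}
Suppose $1\leq k\leq2^{p-2}/p$. There is a box in $\cL_k$, with $2^{p-1}$ questions and two answers per party, that satisfies \eqref{eq:PRp} with certainty when each party $i$ is asked $x_{-i}$, for every $x\in\{0,1\}^p$. Copies of this box compute every $f:\cX^p\to\{\pm1\}$ in the NOF model with $p-1$ bits and no error.

In particular, for every $p\geq4$, a single almost quantum box makes $p$-party communication complexity trivial.
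\end{theorem}

We identify the question $(i,x_{-i})$ with the edge of the cube $\{0,1\}^p$ that passes through $x$ in direction $i$. For $S\subseteq\{0,1\}^p$, let $\partial S$ be the set of edges with exactly one endpoint in $S$, and let $\partial_iS$ be those in direction $i$. Then $\partial(S+S')=\partial S+\partial S'$. We need the following form of the edge-isoperimetric inequality.

\begin{lemma}\label{lem:iso}
If $p\geq2$ and $2^{p-2}<|S|\leq2^{p-1}$, then $|\partial_iS|>2^{p-1}/p$ for some $i$.
\end{lemma}

\begin{proof}
Let $X$ be uniform on $S$. Then $H(X_i|X_{-i})=1-|\partial_iS|/|S|$, and
\begin{align}\label{eq:Han}
    \sum_iH(X_i|X_{-i})\leq\sum_iH(X_i|X_1,\dots,X_{i-1})=\log|S|.
\end{align}
Thus $\sum_i|\partial_iS|\geq|S|(p-\log|S|)\geq2^{p-1}$. The last step holds because $t(p-\log t)$ is concave and equals $2^{p-1}$ at $t=2^{p-2}$ and at $t=2^{p-1}$.

If the lemma fails, then $|\partial_iS|=2^{p-1}/p$ for all $i$, and \eqref{eq:Han} is an equality. Comparing the terms with $i=1$ shows that $X_1$ is independent of $X_{-1}$. Hence $|\partial_1S|$ is $0$ or $|S|$. This contradicts $0<2^{p-1}/p<|S|$.
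\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PR}]
Call $S$ \emph{small} if $|S|\leq2^{p-2}$. Let $\chi(S)=-1$ if $S$ contains $(1,\dots,1)$, and $\chi(S)=1$ otherwise. Then $\chi(S+S')=\chi(S)\chi(S')$. Define
\[
    L(z)\defeq
    \begin{cases}
        \chi(S),& z=\partial S\text{ for a small }S,\\
        0,&\text{otherwise.}
    \end{cases}
\]
The cube is connected, so $\partial S$ determines $S$ up to complementation. Therefore $L$ is well defined, and $L(\emptyset)=1$.

For $k$-words $u,v$, write $u\sim v$ if $L(u+v)\neq0$. Suppose $u+v=\partial S$ and $v+v'=\partial S'$ for $k$-words $u,v,v'$ and small $S,S'$. Then $|S+S'|\leq2^{p-1}$, and $\partial(S+S')=u+v'$ has at most $2k\leq2^{p-1}/p$ edges in each direction. By Lemma~\ref{lem:iso}, $S+S'$ is small. Hence $\sim$ is an equivalence relation, and within a class
\[
    L(u+v')=L(u+v)\,L(v+v').
\]
Fixing one $v$ in each class shows that the matrix $[L(u+v')]$ is block diagonal, with positive semidefinite blocks of rank one. Proposition~\ref{prop:basic} gives a box in $\cL_k$. On input $x$ the set of questions is $\partial\{x\}$, so $\E[a_1\cdots a_p]=\chi(\{x\})=(-1)^{x_1\cdots x_p}$. This is \eqref{eq:PRp}.

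The protocol follows van Dam \cite{vanDam}. For each $t\in f^{-1}(-1)$, use one copy of the box on the bits $\1[x_j=t_j]$, $j\in[p]$. Party $i$ knows all these bits except the $i$-th. The product of all answers from all copies is $\prod_{t\in f^{-1}(-1)}(-1)^{\1[x=t]}=f(x)$. It suffices for each of the first $p-1$ parties to write the product of its own answers.
\end{proof}

\begin{remark}\label{rem:three}
No box in $\cQ_1$ satisfies \eqref{eq:PRp} with certainty for $p=3$. Otherwise its $\pm1$-valued observables would obey $A_{yz}B_{xz}C_{xy}\psi=(-1)^{xyz}\psi$. By \eqref{eq:commute},
\[
    C_{x1}C_{x0}\psi=A_{0z}B_{xz}C_{x1}\psi=(-1)^{xz}A_{0z}A_{1z}\psi
    \qquad\text{for all }x,z\in\{0,1\}.
\]
These four equations force a unit vector to equal its negative.
\end{remark}

\subsection{The number of parties needed at level $k$}

For $x_1,\dots,x_p\in\{0,1\}^n$, the generalized inner product is $\mathrm{GIP}(x)\defeq(-1)^{\sum_{t=1}^nx_{1,t}\cdots x_{p,t}}$.

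\begin{theorem}\label{thm:GIP}
Suppose $k\geq2^{p-2}$. Every $\cQ_k$-assisted NOF protocol for $\mathrm{GIP}$ with error $\epsilon<1/2$ uses
\[
    c\geq\frac{2n}{4^p}+\log(1-2\epsilon)
\]
bits. The same bound holds for quantum boxes and every $p$.
\end{theorem}

Appendix~\ref{app:GIP} contains the proof. By Theorems~\ref{thm:PR} and~\ref{thm:GIP}, the least number of parties for which $\cQ_k$ makes the NOF model trivial exceeds $\log k+2$, and is at most $\log k+\log\log k+O(1)$ as $k\to\infty$.

\subsection{General input patterns}

Despite Remark~\ref{rem:three}, three parties suffice for a collapse when errors are allowed. The next theorem covers all input patterns.

\begin{theorem}\label{thm:dichotomy}
Fix an input pattern with $p$ parties.
\begin{enumerate}[\rm (i)]
\item With almost quantum boxes, its communication complexity is trivial if and only if every two inputs are seen by a common party. In that case, every Boolean function is computed with one box from $\cL_1$ and $p-1$ bits, with success probability at least $\frac12+\frac18\,3^{-p/2}$.
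\item For the three-party NOF pattern, the success probability in {\rm (i)} can be taken to be
\[
    \frac12+\frac1{4\sqrt3}>0.644.
\]
\item With quantum boxes, its communication complexity is trivial if and only if some party sees all inputs.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:dichotomy} contains the proof. It compares a moment matrix with an explicit Gram matrix, and shows that their difference has a bounded number of nonzero entries in each row, whatever the size of $\cX$.

Repetition and majority vote reduce the error in (i) to any $\epsilon>0$ at a cost depending only on $p$ and $\epsilon$. The hypothesis allows each party to see very little. For example, it holds for $m$ inputs and $\binom m2$ parties who each see a different pair.

\section{Two parties}\label{sec:two}

\subsection{Characterization by the $\gamma_2$ norm}

Alice holds $x\in\cX$, and Bob holds $y\in\cY$ and produces the output. For a real matrix $F$, let $\gamma_2(F)$ be the least value of $\max_x\|u_x\|\max_y\|v_y\|$ over all factorizations $F(x,y)=\langle u_x,v_y\rangle$. For a $\{\pm1\}$-valued function $f$ defined on a subset of $\cX\times\cY$, set
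\[
    \gamma_\epsilon(f)\defeq\min_F\max\{1,\gamma_2(F)\},
\]
where $F$ ranges over the matrices with entries in $[-1,1]$ that satisfy $fF\geq1-2\epsilon$ wherever $f$ is defined.

\begin{theorem}\label{thm:gamma}
Let $k\geq1$, $0\leq\epsilon<1/2$, and $0<\delta<1/2$.
\begin{enumerate}[\rm (i)]
\item Every $\cQ_k$-assisted protocol for $f$ with error $\epsilon$ uses at least $2\log\gamma_\epsilon(f)$ bits.
\item There is a protocol for $f$ with error at most $\epsilon+\delta$, using boxes from $\cL_k$, in which Alice sends one message of
\[
    4k\log\gamma_\epsilon(f)+O\big(k+\log(1/\delta)\big)
\]
bits. The implied constant is absolute.
\end{enumerate}
\end{theorem}

Part (ii) rests on two lemmas. We identify a function on $\{\pm1\}^{\cY}$ with its multilinear extension, and write $F_x\defeq(F(x,y))_{y\in\cY}$.

\begin{lemma}\label{lem:signed}
Suppose $F$ has entries in $[-1,1]$ and $\gamma_2(F)\leq\gamma$, where $\gamma\geq1$. Let $T\defeq(60\gamma)^{2k}$. There are jointly distributed random variables $B\in\{\pm1\}^{\cY}$ and $K_x\in[-T,T]$, $x\in\cX$, such that
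\begin{align}\label{eq:signed}
    \E[K_x\,g(B)]=g(F_x)
\end{align}
for every $x$ and every multilinear $g$ of degree at most $2k$.
\end{lemma}

\begin{lemma}\label{lem:herald}
In the setting of Lemma~\ref{lem:signed}, let $0<\eta\leq1$ and $\theta\defeq\eta/(8\cdot16^kT^2)$. There is a box $P\in\cL_k$ with answers $a\in\{0,1\}$ and $b\in\{\pm1\}$ such that
\[
    P(1,b|x,y)=\theta\,\frac{1+bF(x,y)}2+R(b|x,y),
    \qquad R\geq0,\qquad\sum_bR(b|x,y)\leq\eta\theta.
\]
\end{lemma}

They are proved in Appendices~\ref{app:signed} and~\ref{app:herald}. In the box of Lemma~\ref{lem:herald}, the rare answer $a=1$ indicates that Bob's answer has nearly the desired law. Such a box gives a protocol by the usual method of sending the index of a successful trial; compare \cite{LLR}.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
(i) Suppose Alice writes $c_A$ bits and Bob writes $c_B$ bits. By Lemma~\ref{lem:operator}, the expected output is
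\[
    F(x,y)=\sum_w\big\langle\Pi^1_w\psi,(\Pi^2_{w,+}-\Pi^2_{w,-})\psi\big\rangle.
\]
The same lemma gives $\sum_w\|\Pi^1_w\psi\|^2=2^{c_B}$ and $\sum_w\|(\Pi^2_{w,+}-\Pi^2_{w,-})\psi\|^2=2^{c_A}$. Thus $\gamma_2(F)\leq2^{c/2}$, and $F$ is admissible in the definition of $\gamma_\epsilon(f)$.

(ii) Apply the two lemmas to an optimal $F$, with $\eta=\delta/2$. The parties feed $x$ and $y$ to $M\defeq\lceil\theta^{-1}\ln(2/\delta)\rceil$ copies of the box. Alice sends the index of the first copy with $a=1$, or an arbitrary index if there is none. Bob outputs his answer from that copy.

There is no such copy with probability at most $(1-\theta)^M\leq\delta/2$. Given the index of the first such copy, Bob errs with probability at most $(\theta\epsilon+\eta\theta)/\theta=\epsilon+\delta/2$. Finally, $\lceil\log M\rceil\leq4k\log\gamma_\epsilon(f)+O(k+\log(1/\delta))$.
\end{proof}

Combining the two parts removes interaction at a constant factor.

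\begin{corollary}
If $f$ has an interactive $c$-bit protocol with error $\epsilon$ using quantum or almost quantum boxes, then it has a one-way protocol with error $\epsilon+\delta$ and $2kc+O(k+\log(1/\delta))$ bits using boxes from $\cL_k$.
\end{corollary}

\subsection{The index function and $\Phi$-mutual information}

The index function is $f(x,j)=x_j$, where Alice holds $x\in\{\pm1\}^n$ and Bob holds $j\in[n]$. Its matrix has $\gamma_2$ norm at most $\sqrt n$. The next result shows that the constant $4k$ in Theorem~\ref{thm:gamma} cannot be lowered.

\begin{theorem}\label{thm:index}
Let $n\geq2k$ and $0<\epsilon\leq1/(64k^2)$. Every $\cQ_k$-assisted protocol for the index function with error $\epsilon$ in which only Alice writes satisfies $2^c\geq\frac14\binom n{2k}$. Consequently, for fixed $k$ and $\epsilon$, the optimal message length is $2k\log n+O(1)$.
\end{theorem}

Appendix~\ref{app:index} contains the proof.

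Let $\Phi(t)=t^q$ with $1<q\leq2$, and let $I_\Phi(X;Y)\defeq D_\Phi(p_{XY}\|p_X\otimes p_Y)$ be the $\Phi$-mutual information studied in \cite{WG25}. Let $X_1,\dots,X_n$ be independent uniform signs, and let $G_j$ be Bob's output on input $j$. The $\Phi$-ribbon of independent variables is the full cube \cite{BG18}. With the self-information bound \cite{WG25}, this gives, for any $c$-bit message $W$,
\[
    \sum_jI_\Phi(X_j;W)\leq I_\Phi(W;W)=\sum_{w:\,p(w)>0}p(w)^{2-q}-1\leq2^{(q-1)c}.
\]
By data processing and averaging, one-way protocols with only shared randomness therefore satisfy
\begin{align}\label{eq:PhiIC}
    2^{-(q-1)c}\sum_{j=1}^nI_\Phi(X_j;G_j)\leq1.
\end{align}

\begin{corollary}
Fix $k$, $q$, and $0<\epsilon\leq1/(64k^2)$. Over the protocols in Theorem~\ref{thm:index}, the supremum of the left side of \eqref{eq:PhiIC} is $\Theta(n^{1-2k(q-1)})$. It is unbounded in $n$ if and only if $q<1+\frac1{2k}$.
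\end{corollary}

\begin{proof}
Each term is at most $I_\Phi(X_j;X_j)\leq1$. Data processing applied to the event $G_j\neq X_j$ shows that it is at least $D_\Phi(\Bern(\epsilon)\|\Bern(1/2))>0$. So the sum is $\Theta(n)$. By Theorem~\ref{thm:index}, the least possible value of $2^c$ is $\Theta(n^{2k})$.
\end{proof}

Table~\ref{tab:summary} collects the results for the NOF model.

\begin{table}[H]
\centering
\caption{Communication complexity in the NOF model}
\label{tab:summary}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
\textbf{Parties}&\textbf{Quantum}&\textbf{Almost quantum}&$\cQ_k$, $k\geq2$\\
\midrule
$p=2$&nontrivial&of order $\log\gamma_\epsilon(f)$&of order $\log\gamma_\epsilon(f)$ for fixed $k$\\
$p=3$&nontrivial&trivial, bounded error&nontrivial\\
$p\geq4$&nontrivial&trivial, zero error&trivial if $k\leq2^{p-2}/p$; nontrivial if $k\geq2^{p-2}$\\
\bottomrule
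\end{tabular}
\end{table}

\section{Future work}\label{sec:future}

\textbf{The exact level.} Our bounds do not decide the range $2^{p-2}/p<k<2^{p-2}$ for $p\geq4$. The first open case is $p=4$, $k=2$.

\textbf{A fixed box for three parties.} The box in Theorem~\ref{thm:PR} is independent of the function, but the box in Theorem~\ref{thm:dichotomy} is not. We do not know whether copies of one tripartite almost quantum box cause a collapse.

\textbf{Noisy PR boxes.} Our collapse uses multipartite boxes. It does not decide whether every noisy two-party PR box beyond Tsirelson's bound makes communication complexity trivial \cite{BBLMTU}.

\begin{thebibliography}{99}
\bibitem{BG15} S.~Beigi and A.~Gohari, ``Monotone measures for non-local correlations,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015.
\bibitem{WG25isit} C.~Wang and A.~Gohari, ``On $\Phi$-entropic dependence measures and non-local correlations,'' in \emph{Proc. IEEE ISIT}, 2025.
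\bibitem{WG25} C.~Wang and A.~Gohari, ``On dependence measures based on $f$-divergence and $\Phi$-entropy,'' arXiv preprint, first version March 2025.
\bibitem{CDNT} R.~Cleve, W.~van Dam, M.~Nielsen, and A.~Tapp, ``Quantum entanglement and the communication complexity of the inner product function,'' \emph{Lecture Notes in Computer Science}, vol.~1509, 1999.
\bibitem{PR} S.~Popescu and D.~Rohrlich, ``Quantum nonlocality as an axiom,'' \emph{Found. Phys.}, vol.~24, pp.~379--385, 1994.
\bibitem{vanDam} W.~van Dam, ``Implausible consequences of superstrong nonlocality,'' arXiv:quant-ph/0501159, 2005.
\bibitem{BBLMTU} G.~Brassard, H.~Buhrman, N.~Linden, A.~A. M\'ethot, A.~Tapp, and F.~Unger, ``Limit on nonlocality in any world in which communication complexity is not trivial,'' \emph{Phys. Rev. Lett.}, vol.~96, 250401, 2006.
\bibitem{NGHA} M.~Navascu\'es, Y.~Guryanova, M.~J. Hoban, and A.~Ac\'in, ``Almost quantum correlations,'' \emph{Nat. Commun.}, vol.~6, 6288, 2015. Numbering as in arXiv:1403.4621.
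\bibitem{DB} A.~Das Bhowmik and M.~Banik, ``Almost-quantum correlations violate information causality,'' arXiv:2610.41444, 2026.
\bibitem{IC} M.~Paw{\l}owski, T.~Paterek, D.~Kaszlikowski, V.~Scarani, A.~Winter, and M.~\.Zukowski, ``Information causality as a physical principle,'' \emph{Nature}, vol.~461, pp.~1101--1104, 2009.
\bibitem{CP} A.~Chaturvedi and M.~Paw{\l}owski, ``Information causality defeats every finite NPA level,'' arXiv:2611.21371, 2026.
\bibitem{NPA} M.~Navascu\'es, S.~Pironio, and A.~Ac\'in, ``A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations,'' \emph{New J. Phys.}, vol.~10, 073013, 2008.
\bibitem{MJG} N.~Miklin, P.~Jain, and M.~Gachechiladze, ``Communication complexity bounds from information causality,'' arXiv:2602.10206, 2026.
\bibitem{GWAN} R.~Gallego, L.~E. W\"urflinger, A.~Ac\'in, and M.~Navascu\'es, ``Quantum correlations require multipartite information principles,'' \emph{Phys. Rev. Lett.}, vol.~107, 210403, 2011.
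\bibitem{CFL} A.~K. Chandra, M.~L. Furst, and R.~J. Lipton, ``Multi-party protocols,'' in \emph{Proc. STOC}, 1983.
\bibitem{Grigoriev} D.~Grigoriev, ``Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity,'' \emph{Theoret. Comput. Sci.}, vol.~259, pp.~613--622, 2001.
\bibitem{Schoenebeck} G.~Schoenebeck, ``Linear level Lasserre lower bounds for certain $k$-CSPs,'' in \emph{Proc. FOCS}, 2008.
\bibitem{WHKN} A.~Bene Watts, A.~W. Harrow, G.~Kanwar, and A.~Natarajan, ``Algorithms, bounds, and strategies for entangled XOR games,'' in \emph{Proc. ITCS}, 2019.
\bibitem{DFHT} I.~Dinur, Y.~Filmus, P.~Harsha, and M.~Tulsiani, ``Explicit SoS lower bounds from high-dimensional expanders,'' in \emph{Proc. ITCS}, 2021.
\bibitem{BNS} L.~Babai, N.~Nisan, and M.~Szegedy, ``Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs,'' \emph{J. Comput. System Sci.}, vol.~45, pp.~204--232, 1992.
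\bibitem{BBBLL} T.~Bannink, J.~Bri\"et, H.~Buhrman, F.~Labib, and T.~Lee, ``Bounding quantum-classical separations for classes of nonlocal games,'' in \emph{Proc. STACS}, 2019.
\bibitem{LS} N.~Linial and A.~Shraibman, ``Lower bounds in communication complexity based on factorization norms,'' \emph{Random Structures Algorithms}, vol.~34, pp.~368--394, 2009.
\bibitem{DKLR} J.~Degorre, M.~Kaplan, S.~Laplante, and J.~Roland, ``The communication complexity of non-signaling distributions,'' arXiv:0804.4859, 2008.
\bibitem{LLR} S.~Laplante, V.~Lerays, and J.~Roland, ``Classical and quantum partition bound and detector inefficiency,'' in \emph{Proc. ICALP}, 2012.
\bibitem{BG18} S.~Beigi and A.~Gohari, ``$\Phi$-entropic measures of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, pp.~2193--2211, 2018.
\bibitem{Krivine} J.-L. Krivine, ``Constantes de Grothendieck et fonctions de type positif sur les sph\`eres,'' \emph{Adv. Math.}, vol.~31, pp.~16--30, 1979.
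\end{thebibliography}

\appendices

\section{Proof of Proposition \ref{prop:basic}}\label{app:basic}

(i) Each entry of the box is $\pi(g)$ for an indicator $g=g^2\in\cV_k$, so it is nonnegative. The entries are normalized because $\pi(1)=1$.

Give $\cV_k$ the form $\langle g,g'\rangle=\pi(gg')$ and divide by its null space. Write $[g]$ for the class of $g$, and let $\psi=[1]$. Fix a question $(i,\xi)$, and let $\iota_a$ be the indicator that its answer is $a$. Let $\cV'\subseteq\cV_k$ be defined like $\cV_k$, but with at most $k-1$ questions of party $i$. The subspaces $\{[\iota_ag]:g\in\cV'\}$ are orthogonal for different $a$, since $\iota_a\iota_{a'}=0$. Let $E^i_{a|\xi}$ be the projectors onto them, with the remaining orthogonal complement added to one of them.

For $g\in\cV'$ we have $[g]=\sum_a[\iota_ag]$, and hence $E^i_{a|\xi}[g]=[\iota_ag]$. A product containing at most $k$ projectors of each party thus maps $\psi$ to the class of the product of the corresponding indicators, regardless of the order. This gives both conditions of Definition~\ref{def:Qk}.

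(ii) For an assignment $a$ and a set of questions $z$, let $a_z$ be the product of the answers to the questions in $z$. If there are $N$ questions in total, give $a$ the mass $2^{-N}\sum_zL(z)a_z$. Then $\pi(a_z)=L(z)$. The functions $a_u$, for $k$-words $u$, span $\cV_k$, and $\pi(a_ua_v)=L(u+v)$. So $\pi$ satisfies Definition~\ref{def:Lk}.

\section{Proof of Theorem \ref{thm:GIP}}\label{app:GIP}

For $g:\cX^r\to\R$ with $r\geq2$, the box norm is defined by
\[
    \|g\|_\square^{2^r}\defeq\E_{x^0,x^1}\prod_{\omega\in\{0,1\}^r}g(x_1^{\omega_1},\dots,x_r^{\omega_r}).
\]
All expectations in this appendix are uniform.

\begin{lemma}\label{lem:box}
Suppose \eqref{eq:commute} holds at level $k$, $2\leq r\leq p$, and $2^{r-2}\ell\leq k$. For $i\in[r]$, let $U_i=U_i(x_{-i})$ be a contraction that is a linear combination of products of at most $\ell$ projectors of party $i$. Then
\[
    \big|\E_x\,g(x)\langle\psi,U_1\cdots U_r\psi\rangle\big|\leq\|g\|_\square.
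\]
The bound also holds for arbitrary contractions $U_i(x_{-i})$ if $r=2$, or if the operators with different indices $i$ commute with each other and with each other's adjoints.
\end{lemma}

\begin{proof}
For $r=2$, the left side is $|\E\,g(x_1,x_2)\langle U_1(x_2)^*\psi,U_2(x_1)\psi\rangle|$. This is at most the largest singular value of the matrix $g/|\cX|$. The sum of the fourth powers of the singular values is $\|g\|_\square^4$, which proves this case.

Let $r\geq3$, so that $2\ell\leq k$. Move $U_r$ to the left by \eqref{eq:commute}. It does not depend on $x_r$. By Cauchy--Schwarz, the square of the left side is at most
\begin{align*}
    \E_{x_{-r}}\big\|\E_{x_r}\,g(x)\,U_1\cdots U_{r-1}\psi\big\|^2
    =\E_{t,t'}\E_{x_{-r}}\,g_tg_{t'}\big\langle\psi,U_{r-1}^*\cdots U_1^*U_1'\cdots U_{r-1}'\psi\big\rangle,
\end{align*}
where $g_t,U_i$ are evaluated at $x_r=t$ and $g_{t'},U_i'$ at $x_r=t'$.

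Apply $U_1^*,\dots,U_{r-1}^*$ to the vector $U_1'\cdots U_{r-1}'\psi$ one at a time. Before applying $U_i^*$, move $U_i'$ to the left by \eqref{eq:commute}. This is allowed because every factor has length at most $2\ell$. It follows that the inner product equals $\langle\psi,(U_1^*U_1')\cdots(U_{r-1}^*U_{r-1}')\psi\rangle$. By induction with $(r-1,2\ell)$, the display is at most
\[
    \E_{t,t'}\|g_tg_{t'}\|_\square\leq\Big(\E_{t,t'}\|g_tg_{t'}\|_\square^{2^{r-1}}\Big)^{2^{1-r}}=\|g\|_\square^2.
\]
In the commuting case the same rearrangements need no restriction on lengths.
\end{proof}

Modulo $2$, we have $\sum_\omega\prod_jx_{j,t}^{\omega_j}=\prod_j(x_{j,t}^0+x_{j,t}^1)$. This equals $1$ with probability $2^{-p}$, independently for each $t\in[n]$. Therefore
\[
    \|\mathrm{GIP}\|_\square=(1-2^{1-p})^{n/2^p}\leq2^{-2n/4^p}.
\]
By Lemma~\ref{lem:operator}, a protocol with error $\epsilon$ satisfies
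\begin{align}\label{eq:correlation}
    1-2\epsilon\leq\sum_{w\in\{0,1\}^c}\E_x\,\mathrm{GIP}(x)\big\langle\psi,\Pi^1_w\cdots\Pi^{p-1}_w(\Pi^p_{w,+}-\Pi^p_{w,-})\psi\big\rangle.
\end{align}
Lemma~\ref{lem:box} with $r=p$ and $\ell=1$ bounds the right side by $2^{c-2n/4^p}$. This proves the theorem, including the quantum case, since quantum boxes belong to every $\cQ_k$.

\section{Proof of Theorem \ref{thm:dichotomy}}\label{app:dichotomy}

Let $N_j\defeq\{i:j\in V_i\}$ be the nonempty set of parties that see input $j$.

\textbf{The moment matrix.} Suppose that every two of the sets $N_j$ intersect. Then, for each $j$, the parties in $N_j$ together see all inputs. Fix $f:\cX^m\to\{\pm1\}$. The questions of party $i$ are the pairs $(i,\xi)$ with $\xi\in\cX^{V_i}$. Write $\partial x\defeq\{(i,x_{V_i}):i\in[p]\}$, and note that $\partial x$ determines $x$. For $\alpha,\beta>0$ to be chosen, define
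\[
    L(z)\defeq\1[z=\emptyset]+\alpha\beta\sum_{x:\,\partial x=z}f(x)
    +\beta^2\sum_{\{x,x'\}:\,\partial x+\partial x'=z}f(x)f(x'),
\]
where the last sum is over unordered pairs with $x\neq x'$. The set $\partial x$ has one question of each party. The set $\partial x+\partial x'$ is nonempty and has zero or two questions of each party. Hence $L(\emptyset)=1$ and $L(\partial x)=\alpha\beta f(x)$.

It suffices to show that $\Gamma(u,v)\defeq L(u+v)$ is positive semidefinite on $1$-words. Proposition~\ref{prop:basic} then gives a box in $\cL_1$ whose answers have product $f(x)$ with probability $(1+\alpha\beta)/2$, and the first $p-1$ parties write their answers.

\textbf{The Gram matrix.} For a $1$-word $u$, let
\[
    R(u)\defeq\big\{x:\text{ for some }j,\ (i,x_{V_i})\in u\text{ for all }i\in N_j\big\}.
\]
Each distinct set $N_j$ contributes at most one $x$, so $|R(u)|\leq2^p$. Let $(e_z)$ be orthonormal vectors indexed by all sets of questions, and put
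\[
    \Psi(u)\defeq\alpha e_u+\beta\sum_{x\in R(u)}f(x)\,e_{u+\partial x},
    \qquad
    \Delta(u,v)\defeq\Gamma(u,v)-\langle\Psi(u),\Psi(v)\rangle.
\]
We will show that the symmetric matrix $\Delta$ is diagonally dominant with nonnegative diagonal. Then $\Delta$, and hence $\Gamma$, is positive semidefinite.

We have $\Delta(u,u)=1-\alpha^2-\beta^2|R(u)|$. For $u\neq v$,
\begin{align}\label{eq:Delta}
    \Delta(u,v)=\alpha\beta\sum_{x:\,\partial x=u+v}f(x)(1-r_x)
    +\beta^2\sum_{\{x,x'\}:\,\partial x+\partial x'=u+v}f(x)f(x')(1-r_{xx'}),
\end{align}
where
\begin{align*}
    r_x&\defeq\1[x\in R(u)]+\1[x\in R(v)],\\
    r_{xx'}&\defeq\1[x\in R(u),\,x'\in R(v)]+\1[x'\in R(u),\,x\in R(v)].
\end{align*}
Both $|1-r_x|$ and $|1-r_{xx'}|$ are at most $1$. Fix $u$. We count the nonzero terms of \eqref{eq:Delta} over all $v$.

\textbf{Terms with one input tuple.} Suppose $v=u+\partial x$ is a $1$-word. Then $u$ and $v$ partition $\partial x$. Let $I$ be the set of parties present in $u$. We have $x\in R(u)$ exactly when $I$ contains some $N_j$, and $x\in R(v)$ exactly when $[p]\setminus I$ contains some $N_j$. These cannot both hold, since the sets $N_j$ intersect. So $r_x\neq1$ implies that $I$ meets every $N_j$, and then $u$ determines $x$. There is at most one nonzero term of this kind.

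\textbf{Terms with two input tuples.} Suppose $v=u+\partial x+\partial x'$ is a $1$-word. Let $D\defeq\{j:x_j\neq x_j'\}$ and $N_D\defeq\bigcup_{j\in D}N_j$. Each party in $N_D$ has different questions under $x$ and $x'$, one of which lies in $u$ and the other in $v$. Let $I\subseteq N_D$ be the set of parties whose question in $u$ comes from $x$, and let $I'\defeq N_D\setminus I$.

Suppose $N_j\subseteq I$ for some $j\in D$. Then $x\in R(u)$ and $x'\in R(v)$. Moreover $x'\notin R(u)$, because every $N_{j'}$ contains a party of $N_j$, and the question of that party in $u$ differs from its question under $x'$. Thus $r_{xx'}=1$. The same holds if $N_j\subseteq I'$ for some $j\in D$.

Therefore $r_{xx'}\neq1$ implies that both $I$ and $I'$ meet $N_j$ for every $j\in D$. In that case $(u,I,I')$ determines $(x,x')$, as follows. If both sets meet $N_j$, then $x_j$ and $x_j'$ are read from $u$. Otherwise $j\notin D$, and the common value $x_j=x_j'$ is read from any party in the nonempty set $N_j\cap(I\cup I')$. There are at most $3^p/2$ unordered pairs of disjoint nonempty sets $\{I,I'\}$. This bounds the number of nonzero terms of the second kind.

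Diagonal dominance now follows from
\[
    \alpha^2+2^p\beta^2+\alpha\beta+\tfrac12\,3^p\beta^2\leq1.
\]
For $\alpha=\frac12$ and $\beta=\frac12\,3^{-p/2}$, the left side is at most $\frac14+\frac19+\frac1{12}+\frac18<1$. This proves the sufficiency and the success probability in (i).

\textbf{Three parties.} Here $N_j=[3]\setminus\{j\}$. Of two complementary subsets of $[3]$, exactly one contains some $N_j$. Hence $r_x=1$ always. If $|D|\geq2$, then $N_D=[3]$, and $r_{xx'}=1$ for the same reason.

If $D=\{j\}$ and $r_{xx'}\neq1$, then $u$ contains questions of both parties in $N_j$, and they disagree on input $j$. These two questions determine $\{x,x'\}$. On the other hand, $j$ contributes to $R(u)$ only if they agree on input $j$. So $|R(u)|$ plus the number of nonzero terms in row $u$ is at most $3$, and it suffices that $\alpha^2+3\beta^2\leq1$. Taking $\alpha=1/\sqrt2$ and $\beta=1/\sqrt6$ gives $\alpha\beta=1/(2\sqrt3)$. This proves (ii).

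\textbf{Necessity in (i).} Suppose $N_j\cap N_{j'}=\emptyset$. Let $f$ be the two-argument $\mathrm{GIP}$ of $x_j,x_{j'}\in\{0,1\}^n$, and fix the other inputs. In each term of \eqref{eq:correlation}, use \eqref{eq:commute} to collect the parties in $N_j$ into one contraction and the remaining parties into another. The first does not depend on $x_{j'}$, and the second does not depend on $x_j$. The case $r=2$ of Lemma~\ref{lem:box} gives $c\geq n/8+\log(1-2\epsilon)$, which is unbounded.

\textbf{Proof of (iii).} A party who sees all inputs can write the value of $f$. If there is no such party, then $m\geq2$, and we assign to each party an input that it does not see. Let $f$ be the $m$-argument $\mathrm{GIP}$. In each term of \eqref{eq:correlation}, let $U_j$ be the product of the operators of the parties assigned to input $j$. The commuting case of Lemma~\ref{lem:box}, with $r=m$, gives $c\geq2n/4^m+\log(1-2\epsilon)$.

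\section{Proof of Lemma \ref{lem:signed}}\label{app:signed}

We use Grothendieck's inequality in the following form, with Krivine's bound on the constant.

\begin{fact}[\cite{Krivine}; see also \cite{LS}]
If $\gamma_2(F)\leq\gamma$, then $F/(2\gamma)$ is a convex combination of rank-one matrices with entries $\pm1$.
\end{fact}

Thus $F(x,y)=2\gamma\,\E[\sigma(x)\tau(y)]$ for random sign vectors $\sigma,\tau$. Multiplying both by a common uniform sign, we may assume $\E[\sigma(x)]=0$. Let $d\defeq2k$, take independent copies $(\sigma_i,\tau_i)$ for $i\in[d]$, and set $v\defeq(\tau_1+\dots+\tau_d)/d\in[-1,1]^{\cY}$.

Let $J\subseteq\cY$ have size $j\leq d$. Expand $\prod_{y\in J}v(y)$ as a sum over maps $J\to[d]$, and multiply by $\sigma_1(x)\cdots\sigma_j(x)$. A term has zero expectation unless its map takes every value in $[j]$, that is, unless it is a bijection onto $[j]$. Therefore the homogeneous part $g_j$ of $g$ of degree $j$ satisfies
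\begin{align}\label{eq:polar}
    g_j(F_x)=\frac{(2\gamma d)^j}{j!}\,\E\big[\sigma_1(x)\cdots\sigma_j(x)\,g_j(v)\big].
\end{align}

Next, interpolate $t\mapsto g(tv)=\sum_jt^jg_j(v)$ at $t=0,1/d,\dots,1$. This gives $g_j(v)=\sum_{\ell=0}^d\lambda_{j\ell}\,g(\ell v/d)$, where $\lambda_{j\ell}$ is the coefficient of $t^j$ in $\prod_{0\leq r\leq d,\,r\neq\ell}(dt-r)/(\ell-r)$. Hence
\[
    \Lambda\defeq\sum_{j,\ell}|\lambda_{j\ell}|\leq\sum_{\ell=0}^d\frac{(2d)^d}{\ell!\,(d-\ell)!}=\frac{(4d)^d}{d!}\leq(4e)^d.
\]
Choose $(j,\ell)$ with probability $|\lambda_{j\ell}|/\Lambda$, independently of the signs. Given all these choices, let $B$ have independent coordinates with mean vector $\ell v/d$, and put
\[
    K_x\defeq\Lambda\sgn(\lambda_{j\ell})\,\frac{(2\gamma d)^j}{j!}\,\sigma_1(x)\cdots\sigma_j(x).
\]
Since $g$ is multilinear, the conditional mean of $g(B)$ is $g(\ell v/d)$. Summing \eqref{eq:polar} over $j$ gives \eqref{eq:signed}. Finally, $d^j/j!\leq e^d$, so $|K_x|\leq(8e^2\gamma)^d\leq(60\gamma)^{2k}$.

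\section{Proof of Lemma \ref{lem:herald}}\label{app:herald}

For $i\in[k]$, let $\kappa_i\defeq(-1)^{i-1}\frac ki\binom ki$, and let $\kappa\defeq\sum_i|\kappa_i|\leq k2^k\leq4^k$. Every polynomial $\varphi$ of degree at most $k$ with $\varphi(0)=0$ satisfies
\begin{align}\label{eq:derivative}
    \varphi'(0)=\sum_{i=1}^k\kappa_i\,\varphi(i/k),
\end{align}
because the $k$-th finite difference of the polynomial $\varphi(t)/t$ vanishes.

An assignment is a pair $(a,b)\in\{0,1\}^{\cX}\times\{\pm1\}^{\cY}$. Take $(K,B)$ from Lemma~\ref{lem:signed}. Independently of it and of each other, choose a uniform sign $s$ and an index $i\in[k]$ with probability $|\kappa_i|/\kappa$. Given these, draw independent bits
\[
    A_x\sim\Bern\Big(\frac ik\cdot\frac{(sK_x)_+}T\Big),\qquad x\in\cX.
\]
Let $\nu$ be the law of $(A,B)$ and $\nu_0$ the law of $(0,B)$. Let $\mu_x$ be the product distribution on $\{\pm1\}^{\cY}$ with mean $F_x$, let $e_x\in\{0,1\}^{\cX}$ be the unit vector at $x$, and let $\delta_a$ be the point mass at $a$. With $\zeta\defeq\eta\theta$, define
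\[
    \pi\defeq(1-\zeta)\nu_0+\zeta\nu+\theta\sum_{x\in\cX}(\delta_{e_x}-\delta_0)\otimes\mu_x.
\]
This signed measure has total mass $1$. Its marginals have the stated form, with $R(b|x,y)=\zeta\Pr[A_x=1,B_y=b]$. It remains to prove that $\pi(g^2)\geq0$ for $g\in\cV_k$.

Write $g_0(b)\defeq g(0,b)$, $h(a,b)\defeq g(a,b)-g_0(b)$, and $h_x(b)\defeq h(e_x,b)$. Then
\begin{align}\label{eq:expand}
    \pi(g^2)=\E\big[g_0(B)^2+2\zeta g_0(B)h(A,B)+\zeta h(A,B)^2\big]+\theta\sum_x\mu_x\big(2g_0h_x+h_x^2\big).
\end{align}
The function $g_0h_x$ has degree at most $2k$, and its mean under $\mu_x$ is the value of its multilinear extension at $F_x$. By \eqref{eq:signed},
\begin{align}\label{eq:cross}
    \sum_x\mu_x(g_0h_x)=\E\Big[g_0(B)\sum_xK_xh_x(B)\Big].
\end{align}

For fixed $b$, the function $h(\cdot,b)$ is a multilinear polynomial of degree at most $k$, with constant term zero and linear coefficients $h_x(b)$. Apply \eqref{eq:derivative} to $\varphi_s(t)\defeq h\big(t(sK)_+/T,B\big)$. Here $\varphi_s(i/k)=\E[h(A,B)|K,B,s,i]$ and $\varphi_s'(0)=\sum_x(sK_x)_+h_x(B)/T$. With $Y\defeq2\kappa Ts\sgn(\kappa_i)$, we obtain
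\begin{align}\label{eq:Y}
    \E[Yh(A,B)|K,B]=T\sum_{s=\pm1}s\,\varphi_s'(0)=\sum_xK_xh_x(B).
\end{align}

Substitute \eqref{eq:cross} and \eqref{eq:Y} into \eqref{eq:expand}, and drop the nonnegative terms $\mu_x(h_x^2)$. This gives
\begin{align*}
    \pi(g^2)&\geq\E\big[g_0(B)^2+2(\zeta+\theta Y)g_0(B)h(A,B)+\zeta h(A,B)^2\big]\\
    &\overset{\rm(a)}{\geq}\E\Big[g_0(B)^2\Big(1-\frac{(\zeta+\theta Y)^2}\zeta\Big)\Big]\\
    &\overset{\rm(b)}{=}\Big(1-\zeta-\frac{4\kappa^2T^2\theta}\eta\Big)\E[g_0(B)^2].
\end{align*}
Step (a) completes the square. Step (b) holds because $Y$ is independent of $B$, has mean zero, and has absolute value $2\kappa T$. By the choice of $\theta$, both $\zeta$ and $4\kappa^2T^2\theta/\eta$ are at most $1/2$. Hence $\pi(g^2)\geq0$.

\section{Proof of Theorem \ref{thm:index}}\label{app:index}

The upper bound follows from Theorem~\ref{thm:gamma}(ii), since $\gamma_0(f)\leq\sqrt n$.

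For the lower bound, use Lemma~\ref{lem:operator}. Fix $x$ and put $\psi_w\defeq\Pi^1_w(x)\psi$, so that $\sum_w\|\psi_w\|^2=1$. The operator $B_{j,w}\defeq\Pi^2_{w,+}(j)-\Pi^2_{w,-}(j)$ is a self-adjoint unitary. The projector onto Bob's wrong output is $(I-x_jB_{j,w})/2$, and hence
\[
    \sum_w\|(I-x_jB_{j,w})\psi_w\|^2\leq4\epsilon\qquad\text{for every }j.
\]

For $J\subseteq[n]$ with $|J|=2k$, let $U_{J,w}\defeq\prod_{j\in J}x_jB_{j,w}$, with the factors in increasing order of $j$. Write $U_{J,w}=V^*V'$, where $V$ and $V'$ each have $k$ factors. By \eqref{eq:commute},
\[
    \langle\psi_w,U_{J,w}\psi\rangle=\langle\Pi^1_wV\psi,V'\psi\rangle
    =\langle\Pi^1_wV\psi,\Pi^1_wV'\psi\rangle=\langle\psi_w,U_{J,w}\psi_w\rangle.
\]
Telescoping gives $\|(I-U_{J,w})\psi_w\|\leq\sum_{j\in J}\|(I-x_jB_{j,w})\psi_w\|$. By Cauchy--Schwarz over $w$,
\[
    \sum_w\operatorname{Re}\langle\psi_w,U_{J,w}\psi\rangle\geq1-4k\sqrt\epsilon\geq\frac12.
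\]
Sum over $J$ and apply Cauchy--Schwarz again to obtain
\[
    \frac14\binom n{2k}^2\leq\sum_w\Big\|\sum_JU_{J,w}\psi\Big\|^2.
\]
Now average over uniform $x$. The operators $B_{j,w}$ do not depend on $x$, and the characters $\prod_{j\in J}x_j$ are orthonormal. The right side therefore has mean $2^c\binom n{2k}$, which gives $2^c\geq\frac14\binom n{2k}$.

\end{document}
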